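\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sha}{Sha}

\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
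\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gm}{\mathbf{G}_{\rm m}}

\begin{document}

\title{Class invariants of points of infinite order and ideal classes of division fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Taylor's class-invariant homomorphism on points of infinite order. Let $E/\Q$ be an elliptic curve with complex multiplication, of rank at least three, and let $p$ be split in the CM field. We show unconditionally that the homomorphism attached to the $p$-power torsion is injective modulo torsion. More precisely, under the class group pairing, every rational point of infinite order gives, with the points of order $p^n$, ideal classes of order $\gg p^n$. In rank two the exceptions lie on at most one line. In rank one, if the Tate--Shafarevich group is finite, the classes have bounded order. We also prove injectivity for CM abelian varieties of any dimension over any number field, under an explicit condition on the rank. The proof combines a reciprocity law with $p$-adic transcendence on semi-abelian varieties.
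\end{abstract}


\section{Introduction}

Let $A$ be an abelian variety over a number field $F$, and let $A^t$ be its dual. Let $U\subseteq\Spec(\OO_F)$ be a non-empty open set over which $A$ extends to an abelian scheme $\A$. Through the Weil biextension, a point $x\in A^t(F)$ defines a line bundle on $\A$. Restricting it to the $p^n$-torsion gives a homomorphism
$$
\psi_n:A^t(F)\longrightarrow \pic(\A[p^n]).
$$
This is Agboola's description \cite{ag94} of the \emph{class-invariant homomorphism} of Taylor \cite{taylor}, which measures the Galois module structure of the torsor of $p^n$-th division points of $x$. Pulling back further, along a point $Q$ killed by $p^n$, gives an ideal class $\langle Q,x\rangle$ of the field $F(Q)$, modulo the primes outside $U$. This is the class group pairing of Mazur and Tate \cite{mt}.

In \cite{gil}, Gillibert extended the Weil biextension to the N\'eron models, for the log flat topology. He obtained a pairing $\langle Q,x\rangle^{\rm log}$ in which no prime is discarded. His purpose, carried out in \cite{gil2}, was to define class invariants for all points, whatever the reduction. One then wants to know what these invariants detect. For elliptic curves with good reduction and $p\geq5$ they vanish on torsion points (see \cite{pappas}). The basic question on the remaining points is the following: \emph{is $\psi=(\psi_n)_n$ injective modulo torsion?}

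Injectivity results are known over global function fields \cite{ag94b}, and over number fields if the line bundles are given metrics at the infinite places \cite{ap}. Without metrics, much less is known. For CM elliptic curves and ordinary $p$, Agboola and Taylor \cite{at} showed, under hypotheses which include the non-degeneracy of a $p$-adic height, that the extension of $\psi$ to $A^t(F)\otimes\Z_p$ has an infinite kernel. This does not say whether the kernel contains a rational point of infinite order. It is expected that in general it does not, but few examples are available, as is pointed out in \cite[\S1.1]{cgj}.

In this article we prove injectivity for CM abelian varieties of large enough rank. Say that $x$ is \emph{detected at $p$} if there is a constant $c$ such that, for every $n$, some point $Q\in A[p^n]$ gives a class $\langle Q,x\rangle$ of order at least $p^{n-c}$. Since $p^n$ kills this class, no faster growth is possible. For elliptic curves over $\Q$ the result reads as follows (cf.\ Corollary \ref{elliptic} and Proposition \ref{bounded}).

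\begin{mainthm}
Let $E/\Q$ be an elliptic curve of rank $r$, with complex multiplication by the ring of integers of $K$. Let $p$ be a prime which splits in $K$.
\begin{enumerate}
\item[$(i)$] If $r\geq3$, every point of infinite order of $E(K)$ is detected at $p$. In particular, $\psi$ is injective modulo torsion on $E(K)$.
\item[$(ii)$] If $r=2$, the points of $E(K)$ which are not detected at $p$ lie in an $\OO_K$-submodule of rank at most one.
\item[$(iii)$] If $r=1$ and $\Sha(E/K)[p^\infty]$ is finite, the classes $\langle Q,x\rangle$, for $Q\in E[p^\infty]$ and $x\in E(K)$, have bounded order.
\end{enumerate}
\end{mainthm}

Statements $(i)$ and $(ii)$ assume nothing about $\Sha$ or about $p$-adic heights. They hold for every $U$, and the classes remain large over any fixed finite extension of $K$. So they apply to Taylor's original homomorphism, over a field where $E$ has good reduction everywhere. For instance, $(i)$ covers the curve $y^2=x^3-82x$ at every $p\equiv1\pmod 4$, and the infinite families of curves with $j=0$ or $1728$ in \cite{mestre}. We know of no earlier injectivity theorem of this kind over a number field.

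These two statements come from an inequality valid for CM abelian varieties over any number field (Theorem \ref{main}). Statement $(iii)$ is a variant of the result of Agboola and Taylor, and shows that a condition on the rank is needed. We also show that, in rank one, a proof that the classes $\langle Q,x\rangle$ separate points when $p$ is allowed to vary would produce infinitely many elliptic Wieferich primes (Corollary \ref{wiefcor}). We do not settle the exceptional line in rank two, and we prove nothing without complex multiplication.

The proof has three steps. First, if $x$ is not detected, its Kummer class is killed by a Bockstein homomorphism. This step is a form of the link between class invariants, $p$-adic heights and universal norms found in \cite{at} and \cite{ag98}. Secondly, the reciprocity law turns this vanishing into a linear relation, with unknown $p$-adic coefficients, between the logarithms of the rational points of the extension of $A$ defined by $x$. Thirdly, a transcendence theorem shows that such a relation cannot hold for many independent points. The use of transcendence in the study of $p$-adic heights goes back to Bertrand \cite{bertrand}, and the method we follow is that of Waldschmidt \cite{wald}.

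Here is the plan of the article. Section \ref{sorites} defines the Bockstein homomorphism and relates it to ideal classes. Section \ref{analytic} proves the transcendence theorem. To reach rank three we need a version in which heights grow linearly in the toric directions, even though the extension is not split, so we give the whole proof. Section \ref{applications} contains the reciprocity law, the main theorem, and the case of rank one.


\section{Cohomological sorites}
\label{sorites}

\subsection{Class pairing and Kummer classes}

We fix a prime $p$ and an embedding $\Qb\subset\Qb_p$. From now on $U=\Spec(\OO_{F,\Ss})$, where $\Ss$ is any finite set of places containing the infinite places, those above $p$, and those where $A$ has bad reduction. Shrinking $U$ can only lower the order of a class, so nothing is lost in proving lower bounds for such $U$. For a finite extension $F'/F$ we write $U_{F'}$ for the normalisation of $U$ in $F'$. We write $H^i(U,-)$ for the continuous cohomology of the Galois group of the maximal extension of $F$ unramified outside $\Ss$. With coefficients in a finitely generated $\Z_p$-module, these groups are finitely generated over $\Z_p$.

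A point $x\in A^t(F)$ corresponds to an extension $\mathcal G_x$ of $\A$ by $\gm$ over $U$. For $Q\in A(\Qb)$, the class
$$
\langle Q,x\rangle\in\pic(U_{F(Q)})
$$
is that of the fibre of $\mathcal G_x$ over $Q$. It is the restriction of the class $\langle Q,x\rangle^{\rm log}\in H^1_{\rm kpl}(\Spec(\OO_{F(Q)}),\gm)$ of \cite[D\'efinition 4.2.2]{gil}. If $p^nQ=0$ it is also the pull-back of $\psi_n(x)$ along $Q$. Thus a lower bound for its order is a lower bound for the orders of $\psi_n(x)$ and of $\langle Q,x\rangle^{\rm log}$. By taking norms, one sees that replacing $F$ by a finite extension $F'$ divides the order by at most $[F':F]$.

The Tate module of $\mathcal G_x$ is an extension of $T_pA$ by $\Z_p(1)$. Its class
$$
\kappa(x)\in H^1(U,\Hom(T_pA,\Z_p(1)))
$$
is, up to sign, the Kummer class of $x$.

\begin{lem}
\label{kummer}
Let $Q\in A[p^n]$ be rational over $F'$. The image of $\langle Q,x\rangle$ in $\pic(U_{F'})$ is, up to sign, the image of $Q\cup\kappa(x)\in H^1(U_{F'},\mu_{p^n})$.
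\end{lem}

\begin{proof}
The class $Q\cup\kappa(x)$ is that of the fibre of $\mathcal G_x[p^n]$ over $Q$. Pushing out this $\mu_{p^n}$-torsor to $\gm$ gives the fibre of $\mathcal G_x$.
\end{proof}

\subsection{Ideal classes in a cyclic tower}

In this paragraph $\chi$ is a character of the Galois group of $F$, unramified outside $\Ss$, with image $1+p^e\Z_p$ for some $e\geq2$. Let $a$ be a topological generator of this image, and put $\rho_0=\log\chi/\log a\in H^1(U,\Z_p)$. For $n\geq e$, let $F_n$ be the field cut out by $\chi$ modulo $p^n$, and put $U_n=U_{F_n}$.

\begin{lem}
\label{tower}
Let $\kappa\in H^1(U,\Z_p(\chi^{-1})(1))$. Let $\kappa_n\in H^1(U_n,\mu_{p^n})$ be its restriction modulo $p^n$, and let $c_n$ be the image of $\kappa_n$ in $\pic(U_n)$. If an integer $N$ kills $c_n$, then
$$
N(\rho_0\cup\kappa)\in p^{n-e}H^2(U,\Z_p(\chi^{-1})(1)).
$$
\end{lem}

\begin{proof}
Replacing $\kappa$ by $N\kappa$, we may assume that $c_n=0$. The group $\Gamma_n=\Gal(F_n/F)$ is cyclic of order $q=p^{n-e}$. Let $\gamma$ be the generator corresponding to $a$. Let $P$ be the module of maps $\Gamma_n\to\Z_p$, with the action $(gf)(h)=f(hg)$. Define $f_0\in P$ by $f_0(\gamma^i)=a^{-i}$ for $0\leq i<q$. Modulo $p^n$, it spans a copy of $(\Z/p^n)(\chi^{-1})$. Put $P'=\Z_pf_0+p^nP$. We have a commutative diagram with exact rows
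$$
\begin{CD}
0 @>>> p^nP @>>> P' @>>> (\Z/p^n)(\chi^{-1}) @>>> 0\\
@. @| @VVV @VVV \\
0 @>>> p^nP @>>> P @>>> P/p^nP @>>> 0.
\end{CD}
$$
By Shapiro's lemma, the image of $\kappa$ in $H^1(U,(P/p^nP)(1))$ is $\kappa_n$. As $c_n=0$, this is the class of a unit of $U_n$, so it lifts to $H^1(U_n,\Z_p(1))=H^1(U,P(1))$. Comparing the two coboundary maps, we see that $\kappa$ modulo $p^n$ lifts to $H^1(U,P'(1))$.

The map $(\gamma-a^{-1})f_0$ is $1-a^{-q}$ times the characteristic function of $\gamma^{q-1}$, and $1-a^{-q}$ has valuation $n$. Hence $f_0$ generates $P'$ over $\Z_p[\Gamma_n]$, and by comparing ranks it is a basis.

Let $\mathcal D=(\Z/q)[\varepsilon]/(\varepsilon^2)$, on which $g$ acts by $\chi(g)^{-1}(1+\rho_0(g)\varepsilon)$. This action factors through $\Gamma_n$. So there is an equivariant map $P'\to\mathcal D$ sending $f_0$ to $1$, and it commutes with the projections to $(\Z/q)(\chi^{-1})$. Therefore $\kappa$ modulo $q$ lifts to $H^1(U,\mathcal D(1))$. The obstruction to such a lift is $\pm\rho_0\cup\kappa$ modulo $q$. Its vanishing is the assertion of the lemma.
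\end{proof}

\subsection{The Bockstein homomorphism}
\label{cmsetup}

We now suppose that $\End_F(A)$ contains the ring of integers $O$ of a CM field $L$ of degree $2\dim A$. Then $F$ contains the reflex field, so it is totally imaginary. We put
$$
m=[F:\Q]/2.
$$
The ring $O$ acts on $A^t(F)$ by pull-back of extensions. Let $\p$ be a prime of $L$ above $p$. The Galois group acts on $V=V_\p A$ by a character $\chi$ with values in $O_\p^\times$, of infinite image. We put $V^*=\Hom_{\Q_p}(V,\Q_p)$, and identify it with $\Hom_{L_\p}(V,L_\p)$ by the trace.

\begin{dfn}
We call $\p$ \emph{ordinary} if $\chi$ maps an open subgroup into $\Z_p^\times$. In that case $\rho=\log\chi$ belongs to $H^1(U,\Q_p)$, and the \emph{Bockstein homomorphism} is the $L_\p$-linear map
$$
\beta:A^t(F)\otimes_OL_\p\longrightarrow H^2(U,V^*(1)),\qquad x\longmapsto\rho\cup\kappa(x).
$$
\end{dfn}

Every prime with $L_\p=\Q_p$ is ordinary.

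\begin{prop}
\label{detect}
Let $\p$ be ordinary, and let $x\in A^t(F)$. If $\beta(x)\neq0$, then $x$ is detected at $p$.
\end{prop}

\begin{proof}
Choose a finite extension $F'$ of $F$ inside $F(A[\p^\infty])$ over which $\chi$ has image $1+p^e\Z_p$, with $e\geq2$. Restriction to $F'$ is injective on cohomology with rational coefficients. Over $F'$, a $\Z_p$-basis $(t_i)$ of $T_\p A$ splits this module into copies of $\Z_p(\chi)$. So for some $i$ the class $\rho_0\cup(t_i\cup\kappa(x))$ has infinite order in the finitely generated $\Z_p$-module $H^2(U_{F'},\Z_p(\chi^{-1})(1))$. Let $Q$ be $t_i$ modulo $p^n$. By Lemmas \ref{kummer} and \ref{tower}, an integer which kills $\langle Q,x\rangle$ has valuation at least $n-c$, with $c$ independent of $n$.
\end{proof}

We shall need the shape of $\rho$ at $p$. Fix a $\Q_p$-embedding $\tau:L_\p\to\Qb_p$. Let $\Sigma$ be the set of embeddings $\sigma:F\to\Qb$ such that $\tau$ occurs in the action of $O$ on $\Lie(A^\sigma)$. It contains one embedding from each pair of complex conjugates, so $|\Sigma|=m$. View $\rho$ as a character of the id\`ele class group. By the main theorem of complex multiplication \cite[\S7, Theorem 11]{st}, near $1$ in $(F\otimes\Q_p)^\times$ the character $\chi^{\pm1}$ is the determinant over $L$ of the action of $F$ on $\Lie(A)$. Hence
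\begin{equation}
\label{rhoatp}
\rho(a)=\pm\sum_{\sigma\in\Sigma}\log\sigma(a)\qquad\text{for $a\in(F\otimes\Q_p)^\times$ close to $1$.}
\end{equation}


\section{Analytic subgroups of semi-abelian varieties}
\label{analytic}

\subsection{Statement}

In this section $G$ is a semi-abelian variety over $\Qb$, an extension of an abelian variety $B$ of dimension $g$ by $\gm^t$. We put $d=t+g$ and
$$
b(G)=t+2g=\dim H_1(G(\mathbb C),\Q).
$$
A point over a local field is \emph{bounded} if it generates a relatively compact subgroup. The $p$-adic logarithm is defined on the bounded points of $G(\Qb_p)$.

\begin{thm}
\label{trans}
Let $Y\subset G(\Qb)$ be a finitely generated group of points which are bounded in $G(\Qb_p)$. Let $W\subseteq\Lie(G)$ be a $\Qb$-subspace. Suppose that $W$ and $\log Y$ lie in a subspace $\VV$ of $\Lie(G)\otimes\Qb_p$ of codimension $k\geq1$. Then for every $\lambda>\max(2,b(G)/k)$ there is a connected algebraic subgroup $H$ of $G$ such that
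$$
\rk\bigl(Y/(Y\cap H)\bigr)+b(G/H)<\lambda\,\dim\bigl(\Lie(G)/(W+\Lie(H))\bigr).
$$
\end{thm}

This is a theorem of the type proved in \cite{wald}. There a toric direction has weight $1$ when it is a direct factor of the group, and weight $2$ otherwise. Here it always has weight $1$.

\subsection{Small sections}

Let $\pi:\overline G\to B$ be the $(\mathbb P^1)^t$-bundle which compactifies $G$. The group $G$ acts on it, and $t_y$ denotes translation by $y$. Let $\Delta_i^0$ and $\Delta_i^\infty$, for $1\leq i\leq t$, be the boundary divisors. They are stable under $G$, and $\OO(\Delta_i^\infty-\Delta_i^0)=\pi^*P_i$ with $P_i\in\pic^0(B)$. Put $M=\OO(\sum_i\Delta_i^\infty)$, and let $N$ be the pull-back of a very ample line bundle on $B$.

For $j\geq0$, the sheaf $\pi_*M^j$ is the sum of the $\bigotimes_iP_i^{\alpha_i}$ for $\alpha\in\{0,\dots,j\}^t$. This is its decomposition into weight spaces under $\gm^t$. It follows that $M^j\otimes N^{j'}\otimes\pi^*P$ is globally generated and has no higher cohomology, for $j\geq0$, $j'\geq1$ and $P\in\pic^0(B)$. In particular, $M$ and $N$ are nef.

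Choose $a_i\in G(\Qb)$ with $t_{a_i}^*N\simeq N\otimes\pi^*P_i$. The inclusion $\pi^*P_i\subset M$ gives an injective map $u_i:t_{a_i}^*N\to M\otimes N$. Choose algebraically independent sections $s_0,\dots,s_g$ of $N$. Choose generators $y_1,\dots,y_l$ of $Y$, and put
$$
Y(S)=\Bigl\{\sum n_jy_j\ :\ 0\leq n_j\leq S\Bigr\}.
$$
Finally choose a basis $(\partial_i)$ of $W$, viewed as invariant vector fields.

All these objects are defined over a number field $K_0$, with a place $v_0$ given by $K_0\subset\Qb_p$. They extend over the ring of $\Ss_0$-integers, for a finite set $\Ss_0$ which contains $v_0$ and the infinite places. Outside $\Ss_0$, we give $M$ and $N$ the metrics defined by this model. At the places of $\Ss_0$ we choose any continuous metrics, coming from models at the finite places. This defines sup norms and heights. The letter $C$ denotes constants which depend only on these choices.

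For integers $S,D\geq1$ we put
$$
\LL=M^{(t+1)SD}\otimes N^{2D},\qquad R=DS^2.
$$

\begin{lem}
\label{small}
\begin{enumerate}
\item[$(1)$] The bundle $\LL$ has at least $R^dS^{-b(G)}/g!$ linearly independent sections over $K_0$ which are integral outside $\Ss_0$ and have norm at most $e^{CR}$ at the places of $\Ss_0$.
\item[$(2)$] We have $h_\LL(y)\leq CR$ for all $y\in Y(dS)$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ Using the canonical isomorphism $t_{a_i}^*M\simeq M$, define
$$
\Theta_i:H^0(M^j\otimes N)\longrightarrow H^0(M^{j+1}\otimes N),\qquad s\longmapsto u_i(t_{a_i}^*s).
$$
This map is injective, and raises the $i$-th weight by one. It is integral outside $\Ss_0$, and has norm at most $C^{j+1}$ at the places of $\Ss_0$. For $\alpha\in\{0,\dots,S\}^t$, multiply $\Theta_1^{\alpha_1}\cdots\Theta_t^{\alpha_t}s_0$ by a power of the canonical section of $M$. We obtain a non-zero section of $M^{(t+1)S}\otimes N$, of weight $\alpha$ and of norm at most $e^{CS^2}$.

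Products of $D$ such sections realise every weight in $\{0,\dots,SD\}^t$. Take one product for each weight, and multiply it by all the monomials of degree $D$ in $s_0,\dots,s_g$. The resulting sections of $\LL$ are linearly independent. Their number is at least $(SD)^tD^g/g!=R^dS^{-b(G)}/g!$.

$(2)$ Since $t_{y_j}^*M\simeq M$, we have $h_M(y+y_j)\leq h_M(y)+C$, so $h_M\leq CS$ on $Y(dS)$. By the theory of N\'eron--Tate heights, $h_N\leq CS^2$ on $Y(dS)$.
\end{proof}

\subsection{A multiplicity estimate}

The next lemma is Philippon's multiplicity estimate \cite{phil}, in a form which is uniform in $\LL$ (compare \cite{naka}). We follow his argument.

\begin{lem}
\label{zero}
Let $\Xi\subset G(\Qb)$ be a finite set containing $0$, and let $\Xi_j$ be the set of sums of $j$ elements of $\Xi$. Let $T\geq1$. Suppose that a non-zero section $s$ of $\LL$ vanishes to order $>dT$ along $W$ at every point of $\Xi_d$. Then there is a connected algebraic subgroup $H\neq G$ such that, with $w=\dim(W/(W\cap\Lie H))$,
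$$
T^{w}\cdot|(\Xi+H)/H|\leq C\,R^{\dim(G/H)}S^{-b(G/H)}.
$$
\end{lem}

\begin{proof}
For $y\in G(\Qb)$, let $I(y,j)\subseteq\OO_G$ be the ideal generated by the $\partial^\nu f$ with $|\nu|\leq j$, where $f$ is a local equation of the divisor of $t_y^*s$.

We first check that $I(y,j)$ is generated, on $G$, by global sections of $\LL^2$. Let $\mu:G\times\overline G\to\overline G$ be the action. On each fibre $\{z\}\times\overline G$, the bundle $p_2^*\LL^2\otimes\mu^*\LL^{-1}$ has the form $\LL\otimes\pi^*P$ with $P\in\pic^0(B)$. By cohomology and base change, it is generated by sections $e_1,\dots,e_n$ on $\Omega\times\overline G$, for some affine neighbourhood $\Omega$ of $y$. The products $e_i\cdot\mu^*s$ belong to $\OO(\Omega)\otimes H^0(\LL^2)$. Apply $\partial^\nu$ in the first variable, for $|\nu|\leq j$, and evaluate at $y$. By Leibniz's rule and induction on $j$, the resulting sections of $\LL^2$ generate $I(y,j)$.

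For $0\leq j\leq d$, put $I_j=\sum_{y\in\Xi_j}I(y,jT)$, and let $Z_j\subset G$ be its zero set. We have $G\neq Z_0\supseteq Z_1\supseteq\dots\supseteq Z_d\ni0$. So $\dim Z_j=\dim Z_{j+1}$ for some $j<d$. Let $Z$ be an irreducible component of $Z_{j+1}$ of this dimension. Let $H\neq G$ be the identity component of its stabiliser, and put $h=\dim H$. Consider the ideal
$$
J=\sum_{z\in Z(\Qb)}t_z^*I_j.
$$
It is a sum of ideals $I(y,jT)$, so it is generated by sections of $\LL^2$. Its zero set is $\{x: Z+x\subseteq Z_j\}$. For such an $x$, the variety $Z+x$ is a component of $Z_j$. Hence this zero set is a finite union of cosets of $H$.

For $y\in\Xi$ and $|\nu|\leq T$ we have $t_y^*\partial^\nu I_j\subseteq I_{j+1}$, which vanishes on $Z=Z+H$. So $\partial^\nu J$ vanishes on $y+H$. Since $w$ directions of $W$ are transverse to $H$, the length of $\OO_G/J$ at the generic point of $y+H$ is at least $\binom{T+w}{w}$.

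Now $d-h$ general sections of $\LL^2$ lying in $J$ meet properly on $G$. Each coset $y+H$ is a component of their intersection, with multiplicity at least this length. Cut $\overline G$ by these sections one at a time, and discard at each step the components contained in the boundary. These have non-negative degree, so
\begin{equation}
\label{bezout}
\binom{T+w}{w}\cdot|(\Xi+H)/H|\cdot(\LL^h\cdot\overline H)\leq2^d(\LL^d).
\end{equation}
The divisors $\Delta_i^0$ and $\Delta_i^\infty$ are disjoint and numerically equivalent. So the $(t+1)$-fold self-intersection of $M$ is numerically trivial, as is the $(g+1)$-fold self-intersection of $N$. Therefore $(\LL^d)\leq C(SD)^tD^g$.

Let $t_H$ and $g_H$ be the dimensions of the toric and abelian parts of $H$. As $M$ is ample on the fibres of $\pi$, the integer $(M^{t_H}\cdot N^{g_H}\cdot\overline H)$ is positive. As $M$ and $N$ are nef, it follows that $(\LL^h\cdot\overline H)\geq(SD)^{t_H}D^{g_H}$. We conclude by \eqref{bezout}, since
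$(SD)^{t-t_H}D^{g-g_H}=R^{\dim(G/H)}S^{-b(G/H)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
We may replace $\VV$ by the span of $W$ and $\log Y$. It is then defined over the completion of $K_0$ at $v_0$, and has dimension $n\leq d-k$. On a small ball of $\Lie(G)$ at $v_0$, trivialise the pull-backs of $M$ and $N$ under the exponential, by analytic frames whose norms are bounded above and below. Choose coordinates on $\VV$ whose unit polydisc lies in this ball. Replacing $Y$ by a multiple, we may assume that $Y$ lies in the image of the polydisc $\mathbb D\subset\VV$ of radius $1/p$.

Fix $\lambda_0$ with $\max(2,b(G)/k)<\lambda_0<\lambda$. For large $S$, put
$$
D=\lfloor S^{\lambda_0-2}\rfloor,\qquad R=DS^2,\qquad T=\lfloor R/\log R\rfloor.
$$
Let $\Lambda$ be the number of sections given by Lemma \ref{small}. Since $\lambda_0k>b(G)$, the ratio $\Lambda/R^n$ tends to infinity with $S$. Each section gives a power series on $\VV$, with coefficients bounded by $e^{CR}$.

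Let $C_1$ be a large constant. To make an integral combination of these series smaller than $e^{-C_1R}$ on $\mathbb D$, it suffices to make $O(R^n)$ of its coefficients vanish modulo $p^{O(R)}$. The implied constants here depend on $C_1$. There are $e^{O(R^{n+1})}$ possible residues, and at least $e^{R\Lambda}$ combinations with coefficients between $0$ and $e^R$. For $S$ large, the box principle therefore gives a non-zero section $s$ of $\LL$ whose series is bounded by $e^{-C_1R}$ on $\mathbb D$. This section is integral outside $\Ss_0$, and has norm at most $e^{CR}$ at the places of $\Ss_0$, with $C$ independent of $C_1$.

We claim that $s$ vanishes to order $>dT$ along $W$ at every $y\in Y(dS)$. If not, take a non-zero derivative $\xi=\partial^\nu s(y)$ with $|\nu|\leq dT$ minimal. By minimality, $\xi$ is an element of the fibre $\LL_y$ which does not depend on the frame used to compute it. We estimate it at each place.

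Outside $\Ss_0$ it is integral. At a place $v\in\Ss_0$, the space $\overline G(K_{0,v})$ is compact. So the pull-backs of $M$ and $N$ under $z\mapsto y+\exp(z)$ have analytic frames, with norms between $1/C$ and $C$, on a polydisc independent of $y$. As $\nu!\leq e^{CR}$, Cauchy's inequality gives $\|\xi\|_v\leq e^{CR}$. At $v_0$, since $W\subseteq\VV$, it gives $\|\xi\|_{v_0}\leq e^{(C-C_1)R}$. By the product formula, the weighted sum of the $\log\|\xi\|_v$ equals $-h_\LL(y)\geq-CR$. For $C_1$ large this is a contradiction, and the claim follows.

Apply Lemma \ref{zero} to $\Xi=Y(S)$. If $l'=\rk(Y/(Y\cap H))$, then $|(\Xi+H)/H|\geq S^{l'}$. The subgroup $H$ depends on $S$, but the integers $w$, $l'$, $\dim(G/H)$ and $b(G/H)$ are constant along a subsequence. Taking logarithms and letting $S$ tend to infinity, we find
$$
l'+b(G/H)\leq\lambda_0(\dim(G/H)-w).
$$
The left-hand side is positive because $H\neq G$. So the inequality becomes strict when $\lambda_0$ is replaced by $\lambda$.
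\end{proof}

\subsection{Endomorphisms}

\begin{lem}
\label{stable}
In Theorem \ref{trans}, suppose that the ring of integers $O$ of a number field acts on $G$, and preserves $Y$ and $W$. Then $H$ can be chosen stable under $O$.
\end{lem}

\begin{proof}
For a connected subgroup $H$, let $f(H)$ be the left-hand side of the inequality of Theorem \ref{trans} minus the right-hand side. It takes finitely many values, and its minimum is negative. We have
$$
f(H_1+H_2)+f((H_1\cap H_2)^0)\leq f(H_1)+f(H_2).
$$
Indeed, the term $b(G/H)$ satisfies this with equality. The map $H\mapsto(Y\cap H)\otimes\Q$ is increasing and preserves intersections. The map $H\mapsto W+\Lie(H)$ is increasing and preserves sums. This gives the inequality for the two other terms.

Consequently there is a smallest connected subgroup $H$ at which $f$ is minimal. A non-zero $a\in O$ is an isogeny which preserves $W$ and $Y\otimes\Q$, so $f(aH)=f(H)$. Thus $H\subseteq aH$, and these groups have the same dimension.
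\end{proof}


\section{Applications to abelian varieties}
\label{applications}

\subsection{A reciprocity law}

We return to the notation of paragraph \ref{cmsetup}, with $\p$ ordinary. Let $X\subseteq A^t(F)$ be a free $O$-submodule of rank $s\geq1$. Let $k$ be the dimension over $L_\p$ of the kernel of $\beta$ on $X\otimes_OL_\p$.

Let $\TT$ be the split torus with character group $X$. Let $G$ be the extension of $A$ by $\TT$ whose push-out by any $x\in X$ is the generic fibre of $\mathcal G_x$. For $a\in O$, the pull-back and the push-out of $G$ by $a$ are isomorphic, and $\Hom(A,\TT)=0$. So the actions of $O$ on $A$ and on $\TT$ come from a unique action on $G$.

Let $\widetilde G$ be the push-out of $\prod_{\sigma\in\Sigma}G^\sigma$ by the product map $\TT^\Sigma\to\TT$. This is an extension over $\Qb$, with an action of $O$,
$$
\begin{CD}
0 @>>> \TT @>>> \widetilde G @>>> \prod_{\sigma\in\Sigma}A^\sigma @>>> 0.
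\end{CD}
$$
Let $W\subset\Lie(\widetilde G)$ be the sum of the eigenspaces of $O$ other than that of $\tau$.

\begin{prop}
\label{recip}
There is a finitely generated $O$-module $\widetilde Y\subset\widetilde G(\Qb)$ of points bounded in $\widetilde G(\Qb_p)$, with the following properties.
\begin{enumerate}
\item[$(1)$] Its image in $\prod_{\sigma\in\Sigma}A^\sigma$ is a subgroup of finite index of the image of $A(F)$.
\item[$(2)$] A subspace of codimension $k$ of $\Lie(\widetilde G)\otimes\Qb_p$ contains $W$ and $\log\widetilde Y$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that every $y\in A(F)$ has a positive multiple which lifts to a point of $G(F)$ bounded at all finite places. For each finite place $v$ choose a compact open subgroup $C_v\subset G(F_v)$, equal to the group of integral points if $v\notin\Ss$. Its image in $A(F_v)$ has finite index, and is the whole group if $v\notin\Ss$. By Hilbert's theorem 90, a multiple of $y$ lifts to a point of $G(F)$. We may choose the multiple so that this point lies in $C_v+\TT(F_v)$ for all $v$, and it lies in $C_v$ for almost all $v$. Since ray class groups are finite, a further multiple can be moved into $\prod_vC_v$ by an element of $\TT(F)$.

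Apply this to generators of $A(F)$. Let $Y\subset G(F)$ be the $O$-module spanned by the lifts, and let $\widetilde Y$ be its image in $\widetilde G(\Qb)$. The points of $Y$ are bounded at all finite places, and $(1)$ holds.

For $(2)$, consider the exact sequence of Galois modules, unramified outside $\Ss$,
$$
0\longrightarrow V^*(1)\longrightarrow(V_\p G)^*(1)\longrightarrow X\otimes_OL_\p\longrightarrow0.
$$
Its coboundary in degree $0$ is $\pm\kappa$. So for $\varphi\in X\otimes_OL_\p$, the coboundary of $\rho\otimes\varphi\in H^1(U,X\otimes_OL_\p)$ is $\pm\beta(\varphi)$. Suppose that $\beta(\varphi)=0$. Then $\rho\otimes\varphi$ lifts to a class $e\in H^1(U,(V_\p G)^*(1))$. For each finite place $v$, the Kummer map followed by the cup product with $e$ gives a continuous $O$-linear map
$$
e_v:G(F_v)\longrightarrow H^1(F_v,V_\p G)\longrightarrow H^2(F_v,L_\p(1))=L_\p.
$$
View $\varphi$ as an $O$-linear map from $X^\vee=\Hom(X,\Z)$ to $L_\p$. By local class field theory, the restriction of $e_v$ to $\TT(F_v)=X^\vee\otimes F_v^\times$ is $\pm\varphi\otimes\rho_v$, where $\rho_v$ is the component of $\rho$ at $v$. The global reciprocity law gives
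$$
\sum_ve_v(y)=0\qquad\text{for all }y\in G(F).
$$
In the language of \cite{mt}, the $e_v$ are local splittings whose global height vanishes identically.

If $v\nmid p$, a compact subgroup of $G(F_v)$ has an open pro-$\ell$ subgroup with $\ell\neq p$. So $e_v$ vanishes on $Y$. If $v\mid p$, then on bounded points $e_v$ is a $\Q_p$-linear function of the logarithm. Add these linear functions, compose with $\tau$, and extend scalars to $\Qb_p$. We obtain linear forms $\ell_\sigma$ on $\Lie(G^\sigma)\otimes\Qb_p$, one for each embedding $\sigma$ of $F$, such that
$$
\sum_\sigma\ell_\sigma(\log\sigma(y))=0\qquad\text{for all }y\in Y.
$$
By $O$-linearity, $\ell_\sigma$ kills every eigenspace of $O$ other than that of $\tau$. By \eqref{rhoatp}, its restriction to $\Lie(\TT)\otimes\Qb_p=X^\vee\otimes\Qb_p$ is $\pm\tau\circ\varphi$ if $\sigma\in\Sigma$, with a sign independent of $\sigma$. This restriction is zero if $\sigma\notin\Sigma$.

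If $\sigma\notin\Sigma$, the $\tau$-eigenspace of $\Lie(G^\sigma)$ lies in $\Lie(\TT)$, so $\ell_\sigma=0$. The sum of the other $\ell_\sigma$ descends to a linear form on $\Lie(\widetilde G)\otimes\Qb_p$. This form kills $W$ and $\log\widetilde Y$, and restricts to $\pm\tau\circ\varphi$ on the torus. When $\varphi$ runs through a basis of the kernel of $\beta$ on $X\otimes_OL_\p$, these restrictions are linearly independent. This proves $(2)$.
\end{proof}

\subsection{The kernel on rational points}

\begin{dfn}
Embed $A(F)$ diagonally in $\prod_\sigma A^\sigma$, where $\sigma$ runs through all the embeddings of $F$ in $\Qb$. We write $r_0(A/F)$ for the least $O$-rank of the image of $A(F)$ in the quotient of this product by a proper $O$-stable abelian subvariety.
\end{dfn}

\begin{rmq}
\label{reflex}
Suppose that $F$ is the reflex field of $A$. This is automatic if $F$ is imaginary quadratic. Then the $A^\sigma$ have pairwise distinct CM types, so every $O$-stable abelian subvariety of the product is a sub-product. Hence $r_0(A/F)=\rk_OA(F)$.
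\end{rmq}

\begin{thm}
\label{main}
Let $A/F$ be an abelian variety with complex multiplication by $O$ over $F$, and let $\p\mid p$ be an ordinary prime. Put $m=[F:\Q]/2$ and $r_0=r_0(A/F)$.
\begin{enumerate}
\item[$(i)$] Let $X\subseteq A^t(F)$ be a free $O$-submodule of rank $s$, and let $k$ be the dimension of the kernel of $\beta$ on $X\otimes_OL_\p$. Then
$$
k\,(r_0+s+m)\leq(s+m)^2.
$$
\item[$(ii)$] The points of $A^t(F)$ which are not detected at $p$ lie in an $O$-submodule whose rank $s$ satisfies
$$
s\,(r_0-m)\leq m^2.
$$
In particular, if $r_0>m^2+m$, then every point of infinite order is detected at $p$, and $\psi$ is injective modulo torsion.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)$ We may assume that $k\geq1$. We have $b(\widetilde G)=[L:\Q](s+m)$, and $b(\widetilde G)/k>2$ because $k\leq s$. Let $\lambda>b(\widetilde G)/k$. By Proposition \ref{recip}, Theorem \ref{trans} and Lemma \ref{stable}, there is a non-zero quotient $G'$ of $\widetilde G$ by a connected $O$-stable subgroup such that
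\begin{equation}
\label{obstruction}
\rk_\Z Y'+b(G')<\lambda\,\delta.
\end{equation}
Here $Y'$ is the image of $\widetilde Y$, and $\delta$ is the dimension of the $\tau$-eigenspace of $\Lie(G')$.

The group $G'$ is not a torus. Otherwise $\widetilde G$ would have a non-trivial character. Its restriction to $\TT$ would be a non-zero $x\in X$, and the push-out of $\widetilde G$ by $x$ would split. But the class of this push-out is $(\sigma(x))_{\sigma\in\Sigma}\neq0$.

So the abelian part of $G'$ is a non-zero $O$-linear quotient of $\prod_\sigma A^\sigma$, and $\rk_\Z Y'\geq[L:\Q]\,r_0$. Let $e$ be the dimension of $H_1(G'(\mathbb C),\Q)$ over $L$. Then $b(G')=[L:\Q]\,e$ and $e\leq s+m$. Moreover $\delta\leq e$, because $\Lie(G')\otimes\mathbb C$ is a quotient of $H_1(G'(\mathbb C),\mathbb C)$. Thus \eqref{obstruction} gives
$$
r_0<\Bigl(\frac{\lambda}{[L:\Q]}-1\Bigr)e\leq\Bigl(\frac{\lambda}{[L:\Q]}-1\Bigr)(s+m).
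$$
Letting $\lambda$ tend to $[L:\Q](s+m)/k$, we obtain $(i)$.

$(ii)$ By Proposition \ref{detect}, the points which are not detected lie in the $O$-module $\{x\in A^t(F):\beta(x)=0\}$. Apply $(i)$ to a free submodule of maximal rank $s$ of this module. Then $k=s$, and the inequality becomes $s(r_0-m)\leq m^2$. Finally, a point which is detected is not in the kernel of $\psi$.
\end{proof}

\begin{cor}
\label{elliptic}
Let $A$ be an abelian variety over an imaginary quadratic field $K$, with complex multiplication by $O$ over $K$. Suppose that some prime of $O$ above $p$ is ordinary. Put $r=\rk_OA(K)$.
\begin{enumerate}
\item[$(i)$] If $r\geq3$, every point of infinite order of $A^t(K)$ is detected at $p$.
\item[$(ii)$] If $r=2$, the points which are not detected lie in an $O$-submodule of rank at most one.
\end{enumerate}
\end{cor}

\begin{proof}
We have $m=1$, and $r_0=r$ by Remark \ref{reflex}. So $s(r-1)\leq1$.
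\end{proof}

For a curve $E/\Q$ with complex multiplication by $\OO_K$, the $\OO_K$-rank of $E(K)$ is the rank of $E(\Q)$. So the corollary gives parts $(i)$ and $(ii)$ of the theorem of the introduction.

Extra endomorphisms of the Weil restriction give the same threshold over larger fields. Let $E$ be an elliptic curve over $F\supseteq K$, with complex multiplication by $\OO_K$, such that $F(E_{\rm tors})$ is abelian over $K$. Put $B={\rm Res}_{F/K}E$. By \cite[Th\'eor\`eme 4.1]{gs}, $\End_K(B)\otimes\Q$ is a product of CM fields $L_i\supseteq K$, of total degree $2\dim B$. Accordingly $E(F)\otimes\Q$ is a sum of $L_i$-vector spaces $M_i$.

\begin{cor}
Let $p$ be split in $K$. A point of $E(F)$ which has a non-zero component in some $M_i$ with $\dim_{L_i}M_i\geq3$ is detected at $p$.
\end{cor}

\begin{proof}
The variety $B$ is isogenous over $K$ to a product of varieties $B_i$ with complex multiplication by $\OO_{L_i}$. Let $\p$ be a prime of $K$ above $p$. The conjugates of $E$ over $K$ are $\OO_K$-isogenous to $E$ over $\Qb$. So an open subgroup of the Galois group acts on $V_\p B$ by the character $\chi$ of $E$. Thus every prime of $L_i$ above $\p$ is ordinary, and its character $\rho$ restricts to that of $E$.

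Enlarge $\Ss$ so that it consists of the places above a set of places of $K$ containing those which ramify in $F$. Shapiro's lemma then identifies the Bockstein homomorphism of $E$ with the sum of those of the $B_i$ at the primes above $\p$. If $\dim_{L_i}M_i\geq3$, the latter kill no point of infinite order of $B_i^t(K)$, by Theorem \ref{main} $(i)$. We conclude by Proposition \ref{detect}.
\end{proof}

\begin{rmq}
When $m=s=k=1$ and $r_0=2$, the inequality of Theorem \ref{main} $(i)$ is an equality. Proposition \ref{recip} then says that a $2\times2$ determinant of $p$-adic logarithms on $\widetilde G$ vanishes. Thus rank three corresponds to the six exponentials theorem, and the exceptional line in rank two corresponds to the four exponentials problem for $\widetilde G$.
\end{rmq}

\subsection{Rank one}

In this paragraph $E/\Q$ has rank one and complex multiplication by $O=\OO_K$, normalised so that $O$ acts on $\Lie(E_K)$ by the identity of $K$. Let $P$ generate $E(\Q)$ modulo torsion. The prime $\p\mid p$ of $K$ is now arbitrary. We put $K_n=K(E[\p^n])$ and $U_n=U_{K_n}$. If $Q$ has annihilator $\p^n$, then $K(Q)=K_n$.

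\begin{prop}
\label{bounded}
If $\Sha(E/K)[p^\infty]$ is finite, then one power of $p$ kills $\langle Q,x\rangle^{\rm log}$ for all $Q\in E[\p^\infty]$ and all $x\in E(K)$.
\end{prop}

\begin{proof}
We have $H^0(K_v,V)=0$ at all finite places. So by Poitou--Tate duality, $H^2(U,V^*(1))$ is dual to the group of classes in $H^1(U,V)$ which are trivial at the places of $\Ss$. Such classes lie in the Selmer group, which by hypothesis is the line $E(K)\otimes_OK_\p$. The generator $P$ is not trivial at $\p$, since its logarithm is non-zero. Hence $H^2(U,V^*(1))=0$.

Let $\Gamma=\Gal(K(E[\p^\infty])/K)$ and $\mathcal X=\varprojlim H^2(U_n,\Z_p(1))$. Since $H^2(U,-)$ is right exact, $\mathcal X$ is a finitely generated $\Z_p[[\Gamma]]$-module which maps onto each term of the limit, and $(\mathcal X\otimes V^*)_\Gamma=H^2(U,V^*(1))=0$. So the kernel of $\chi:\Z_p[[\Gamma]]\to O_\p$ is not in the support of $\mathcal X$. In other words, some $f$ with $\chi(f)\neq0$ kills $\mathcal X$. It therefore kills $\pic(U_n)[p^\infty]\subseteq H^2(U_n,\Z_p(1))$ for all $n$.

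By \cite[Th\'eor\`eme 3.1.3]{gil}, the kernel of $H^1_{\rm kpl}(\Spec(\OO_{K_n}),\gm)\to\pic(U_n)$ consists of classes of divisors supported above $\Ss$. For each finite $v\in\Ss$, choose $\gamma_v$ in its decomposition group with $\chi(\gamma_v)\neq1$. As $\Gamma$ is abelian, $\gamma_v$ fixes all the primes above $v$. So $\prod_v(\gamma_v-1)$ kills this kernel.

The map $Q\mapsto\langle Q,x\rangle^{\rm log}$, computed over $K_n$, is $\Gamma$-equivariant on $E[\p^n]$. Its image is killed by $f\prod_v(\gamma_v-1)$. This element acts on $E[\p^n]$ by a non-zero element of $O_\p$ which depends neither on $n$ nor on $x$. The result follows.
\end{proof}

Writing a point of $E[p^\infty]$ as the sum of its components at the primes above $p$, we obtain part $(iii)$ of the theorem of the introduction.

Recall that a prime $p$ of good reduction is a \emph{Wieferich prime} for $P$ if $|E(\mathbb F_p)|\cdot P$ reduces to the origin modulo $p^2$. The next statement uses the descent argument of Coates and Wiles \cite{cw}.

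\begin{prop}
\label{wief}
Let $p\geq5$ be a prime of good reduction which is not a Wieferich prime for $P$. Suppose that $\Sha(E/K)[\p]=0$. Then $\langle Q,x\rangle^{\rm log}=0$ for all $Q\in E[\p^\infty]$ and all $x\in E(K)$.
\end{prop}

\begin{proof}
Since $E$ has potentially good reduction, its component groups over $K_n$ have order at most $4$. So the monodromy pairing vanishes on $p$-power torsion, and the classes in question lie in $\Cl(K_n)$ by \cite[Corollaire 3.1.4 and Proposition 4.2.3]{gil}.

The extension $K_n/K$ has group $(O/\p^n)^\times$ and is totally ramified at $\p$. The extension $K_n/K_1$ is a $p$-extension, unramified outside $\p$. Hence the coinvariants of $\Cl(K_n)[p^\infty]$ under $\Gal(K_n/K_1)$ are $\Cl(K_1)[p^\infty]$. The group $\Delta=\Gal(K_1/K)$ has order prime to $p$, and acts irreducibly on $E[\p]$.

Suppose that some class is non-zero. Then $E[\p]$ is a constituent of $\Cl(K_n)[p^\infty]$ as a $\Delta$-module. By Nakayama's lemma it is a quotient of $\Cl(K_1)$. This gives a non-zero class $\xi\in H^1(K,E[\p])$ which is unramified everywhere.

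Write $\p=(\varpi)$. At $\p$ and at the places of bad reduction, inertia has no invariants in $E[\p]$, so $\xi$ is locally trivial. At the other places the isogeny $\varpi$ is \'etale, so unramified classes come from local points. Thus $\xi$ lies in the Selmer group. This group is $E(K)/\varpi E(K)$, which is spanned by $P$ over $O/\p$, because $p$ is odd and unramified in $K$ and $E(K)[\p]=0$.

It follows that $P=\varpi P'$ with $P'\in E(K_\p)$. The isogeny $\varpi$ is injective on the points of the special fibre at $\p$. So $|E(\mathbb F_p)|\cdot P'$ reduces to the origin modulo $p$, and $|E(\mathbb F_p)|\cdot P$ does so modulo $p^2$. This contradicts the hypothesis.
\end{proof}

\begin{cor}
\label{wiefcor}
Suppose that $\Sha(E/K)$ is finite. Suppose also that for every $x\in E(\Q)$ of infinite order there are a prime $\p$ of $K$ and a point $Q\in E[\p^\infty]$ with $\langle Q,x\rangle^{\rm log}\neq0$. Then $P$ has infinitely many Wieferich primes.
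\end{cor}

\begin{proof}
Otherwise Proposition \ref{wief} applies to all but finitely many $\p$. By Proposition \ref{bounded}, a non-zero multiple of $P$ pairs trivially with $E[\p^\infty]$ for the remaining $\p$ as well.
\end{proof}


\begin{thebibliography}{CGJ}

\bibitem[A1]{ag94} A. Agboola, \emph{A geometric description of the class invariant homomorphism}, J. Th\'eor. Nombres Bordeaux \textbf{6} (1994).

\bibitem[A2]{ag94b} A. Agboola, \emph{Abelian varieties and Galois module structure in global function fields}, Math. Z. \textbf{217} (1994).

\bibitem[A3]{ag98} A. Agboola, \emph{On $p$-adic height pairings and locally free classgroups of Hopf orders}, Math. Proc. Cambridge Philos. Soc. \textbf{123} (1998).

\bibitem[AP]{ap} A. Agboola and G. Pappas, \emph{On arithmetic class invariants}, Math. Ann. \textbf{320} (2001).

\bibitem[AT]{at} A. Agboola and M. J. Taylor, \emph{Class invariants of Mordell--Weil groups}, J. Reine Angew. Math. \textbf{447} (1994).

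\bibitem[B]{bertrand} D. Bertrand, \emph{Valeurs de fonctions th\^eta et hauteurs $p$-adiques}, in S\'eminaire de Th\'eorie des Nombres, Paris 1980--81, Progr. Math. \textbf{22}, Birkh\"auser, 1982.

\bibitem[CGJ]{cgj} Ph. Cassou-Nogu\`es, J. Gillibert and A. Jehanne, \emph{Galois module structure and Jacobians of Fermat curves}, arXiv:1404.4248.

\bibitem[CW]{cw} J. Coates and A. Wiles, \emph{On the conjecture of Birch and Swinnerton-Dyer}, Invent. Math. \textbf{39} (1977).

\bibitem[G1]{gil} J. Gillibert, \emph{Prolongement de biextensions et accouplements en cohomologie log plate}, Int. Math. Res. Not. (2009).

\bibitem[G2]{gil2} J. Gillibert, \emph{Cohomologie log plate, actions mod\'er\'ees et structures galoisiennes}, arXiv:0905.1902.

\bibitem[GS]{gs} C. Goldstein and N. Schappacher, \emph{S\'eries d'Eisenstein et fonctions $L$ de courbes elliptiques \`a multiplication complexe}, J. Reine Angew. Math. \textbf{327} (1981).

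\bibitem[MT]{mt} B. Mazur and J. Tate, \emph{Canonical height pairings via biextensions}, in Arithmetic and Geometry I, Progr. Math. \textbf{35}, Birkh\"auser, 1983.

\bibitem[M]{mestre} J.-F. Mestre, \emph{Rang de courbes elliptiques d'invariant donn\'e}, C. R. Acad. Sci. Paris S\'er. I \textbf{314} (1992).

\bibitem[N]{naka} M. Nakamaye, \emph{Multiplicity estimates on commutative algebraic groups}, J. Reine Angew. Math. \textbf{607} (2007).

\bibitem[Pa]{pappas} G. Pappas, \emph{On torsion line bundles and torsion points on abelian varieties}, Duke Math. J. \textbf{91} (1998).

\bibitem[Ph]{phil} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France \textbf{114} (1986).

\bibitem[ST]{st} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968).

\bibitem[T]{taylor} M. J. Taylor, \emph{Mordell--Weil groups and the Galois module structure of rings of integers}, Illinois J. Math. \textbf{32} (1988).

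\bibitem[W]{wald} M. Waldschmidt, \emph{On the transcendence method of Gel'fond and Schneider in several variables}, in New Advances in Transcendence Theory, Cambridge Univ. Press, 1988.

\end{thebibliography}

\end{document}
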